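\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\FPdim}{FPdim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\id}{\mathrm{id}}

\numberwithin{equation}{section}
\newtheorem*{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Modular categories, integrality and two traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Bruillard and Rowell states that a modular category is integral if its twist matrix has order $2,3,4$ or $6$, or if the unit is its only self-dual simple object. We prove both statements from textbook facts by writing each dimension as the trace of a matrix. In the first case the matrix comes from a cyclic braid and has finite order. In the second it has non-negative integer entries. Neither the theory of Frobenius--Schur indicators nor a Galois action is needed. We also replace the computer search in the classification of the second class up to rank $11$ by a single inequality, which reaches the optimal rank $15$.
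\end{abstract}
\maketitle

\section{Introduction}

The dimensions in an integral modular category satisfy strong diophantine constraints, so conditions that force integrality are useful in the classification of modular categories by rank. The main theorem of Bruillard and Rowell \cite{BR} gives two such conditions:

\begin{thm}
A modular category $\CC$ is integral in each of the following cases:
\begin{enumerate}
\item[(a)] $T^N=I$ for some $N\in\{2,3,4,6\}$, where $T$ is the twist matrix;
\item[(b)] no simple object other than $\one$ is isomorphic to its dual.
\end{enumerate}
\end{thm}

In \cite{BR}, statement (a) is deduced from the result of Ng and Schauenburg \cite[Prop.~5.7]{NS3} that the $S$-matrix is defined over $\Q(\zeta_N)$. The difficulty lies in that result, which belongs to their theory of generalized Frobenius--Schur indicators and the Drinfeld center. The shortest route we know through the literature has two stages. One first constructs rotation operators in pivotal categories and shows that their traces, the indicators $\nu_r(X)$, are cyclotomic integers \cite{NS1}. One then proves the formula \cite[Theorem~7.5]{NS2} for these indicators in terms of modular data, and specializes it to $\nu_N(X)=\dim(X)$.

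We keep the idea that a dimension is the trace of a periodic operator. It is due to Kashina, Sommerh\"auser and Zhu \cite{KSZ} for Hopf algebras and to Ng and Schauenburg for categories. Our contribution is a direct way to reach it: one induction using the braid relation and the Markov property, followed by the invertibility of $S$. This gives (a) in Theorem~\ref{twist}.

Statement (b) is due to Hong and Rowell \cite[Theorem~2.2]{HR}, whose proof uses the theorem that the Galois group of the $S$-matrix is abelian \cite{CG}. A version for fusion rings, based on the action of an automorphism on characters, is in \cite{Sch}. In Theorem~\ref{dual} we obtain (b) from a one-line formula expressing each dimension as a sum of fusion coefficients. Neither of our proofs assumes pseudo-unitarity.

Categories satisfying (b) were shown to be pointed for rank at most $11$ in \cite{BR}, with the aid of a computer. Czenky and Plavnik \cite{CP} settled ranks $13$ and $15$ using the universal grading. Theorem~\ref{rank} treats all of these ranks at once, by hand.

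Section~\ref{notation} lists the standard facts that we use. Sections~\ref{low} and~\ref{mnsd} deal with (a) and (b) and are independent of each other. Section~\ref{conclusions} discusses the limits of the arguments.

\section{Notation}\label{notation}

The facts in this section can be found in \cite[Chapters~2 and~3]{BK} and \cite[Chapters~3, 4 and~8]{EGNO}. Let $\CC$ be a modular category over $\mathbb{C}$, which we may take to be strict. We write $c$ for its braiding, $\theta$ for its twist and $\tr$ for the categorical trace. The ordinary trace of a linear map is written $\Tr$, and $\zeta_N$ is a primitive $N$th root of unity.

The simple objects are $\one=X_0,\ldots,X_{n-1}$, where $n$ is the \emph{rank}, and $X_i^*\cong X_{i^*}$. Their dimensions $d_i=d_{i^*}$ are non-zero, and $D:=\sum_i d_i^2$. The twist acts on $X_i$ by a scalar $\theta_i$, with $\theta_0=1$, and $T:=\mathrm{diag}(\theta_i)$.

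We need three properties of the twist. The first is the balancing axiom
\begin{equation}\label{balance}
\theta_{U\ot V}=(\theta_U\ot\theta_V)\,c_{V,U}\,c_{U,V}.
\end{equation}
For the other two let $X$ be simple, and regard $\theta_X$ as a scalar. Put $\rho_r:=c_{X,X^{\ot(r-1)}}\in\End(X^{\ot r})$. The $r$th power of this cyclic braid is the full twist on $r$ strands, so the $r$-fold form of \eqref{balance} reads
\begin{equation}\label{full}
\theta_{X^{\ot r}}=\theta_X^{\,r}\,\rho_r^{\,r}.
\end{equation}
Lastly, the partial trace of $c_{X,X}$ is $\theta_X$. This gives the \emph{Markov property}: for $g\colon U\to V\ot X$ and $f\colon V\ot X\to U$,
\begin{equation}\label{markov}
\tr\bigl((f\ot\id_X)(\id_V\ot c_{X,X})(g\ot\id_X)\bigr)=\theta_X\tr(fg).
\end{equation}

The matrix $S_{ij}:=\tr(c_{X_j,X_i}c_{X_i,X_j})$ is symmetric and invertible, with $S_{i0}=d_i$ and
\begin{equation}\label{square}
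S^2=DC,\qquad\text{where } C_{ij}:=\delta_{ij^*}.
\end{equation}
In particular $S$ commutes with $C$. Let $N_{ij}^k:=\dim\Hom(X_i\ot X_j,X_k)$. By \eqref{balance}, the double braiding acts on each summand $X_k$ of $X_i\ot X_j$ by the scalar $\theta_k/(\theta_i\theta_j)$. Hence
\begin{equation}\label{twisteq}
\theta_i\theta_jS_{ij}=\sum_k N_{ij}^k\theta_kd_k.
\end{equation}

The characters of the Grothendieck ring are exactly the $n$ maps
\[
\psi_j\colon X_i\mapsto S_{ij}/d_j .
\]
Thus the fusion matrices $(N_i)_{jk}:=N_{ij}^k$ satisfy
\begin{equation}\label{diag}
S^{-1}N_iS=\mathrm{diag}\bigl(\psi_0(X_i),\ldots,\psi_{n-1}(X_i)\bigr),
\end{equation}
and the values $\psi_j(X_i)$ are algebraic integers. Since $N_{i^*}$ is the transpose of the real matrix $N_i$, we have $\psi_j(X_i^*)=\overline{\psi_j(X_i)}$.

The Frobenius--Perron dimension $\FPdim$ is the unique character that is positive on all $X_i$. We call $\CC$ \emph{integral} if every $\FPdim(X_i)$ is an integer. We call it \emph{pointed} if every $\FPdim(X_i)$ is $1$, that is, if $X_i\ot X_i^*\cong\one$ for all $i$.

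\section{Twist Matrices of Low Order}\label{low}

The closure of the cyclic braid on $r$ strands, together with its axis, is the $(2,2r)$ torus link. We need the following algebraic form of this classical fact.

\begin{lemma}\label{braid}
For simple objects $X,Y$ and $r\geq1$,
\[
\tr\bigl(c_{X^{\ot r},Y}\,(\rho_r\ot\id_Y)\,c_{Y,X^{\ot r}}\bigr)
=\theta_X^{\,r-1}\tr\bigl((c_{X,Y}c_{Y,X})^r\bigr).
\]
\end{lemma}

\begin{proof}
Let $b_i$ denote the braiding of the tensor factors in positions $i$ and $i+1$, whichever objects these are. Words are composed from right to left. Put
\[
R_r:=b_r\cdots b_1,\qquad L_r:=b_1\cdots b_r,\qquad R_0=L_0:=\id .
\]
Thus $R_r$ moves the first factor to position $r+1$, and $L_r$ moves the factor in position $r+1$ to the front. On $Y\ot X^{\ot r}$ the word $R_r^2$ takes $Y$ to position $r$, so for $m\geq0$ we may define
\[
W(r,m):=L_{r-1}\,b_r^{2m}\,R_r^2\in\End(Y\ot X^{\ot r}).
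\]
The morphism on the left of the lemma is $L_rR_{r-1}R_r=W(r,0)$, and the one on the right is $b_1^{2r}=W(1,r-1)$.

Let $r\geq2$. As $b_r$ commutes with $R_{r-2}$, the braid relation gives
\[
R_r^2=b_rb_{r-1}b_r\,R_{r-2}R_{r-1}=b_{r-1}b_r\,R_{r-1}^2 .
\]
It also gives $b_r^{2m}\,b_{r-1}b_r=b_{r-1}b_r\,b_{r-1}^{2m}$. Therefore
\[
W(r,m)=\bigl(L_{r-2}\,b_{r-1}^2\bigr)\;b_r\;\bigl(b_{r-1}^{2m}R_{r-1}^2\bigr).
\]
Neither bracket involves the last tensor factor. The right-hand bracket takes $Y$ to position $r-1$, so the middle $b_r$ braids two copies of $X$. By \eqref{markov},
\[
\tr W(r,m)=\theta_X\tr W(r-1,m+1).
\]
Applying this $r-1$ times to $W(r,0)$ proves the lemma.
\end{proof}

\begin{theorem}\label{twist}
If $T^N=I$, then the entries of $S$ lie in $\Z[\zeta_N]$. If moreover $N\in\{2,3,4,6\}$, then $\CC$ is integral.
\end{theorem}

\begin{proof}
Fix $X=X_i$, and let $t_k$ be the ordinary trace of $\rho_N$ acting by composition on $\Hom(X_k,X^{\ot N})$. We evaluate both sides of Lemma~\ref{braid} with $r=N$ and $Y=X_j$.

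For the left side, decompose $X^{\ot N}$ into simple summands and expand $\rho_N$ in matrix units. By naturality of $c$ and cyclicity of $\tr$, an off-diagonal unit contributes $0$, and the projection onto a summand $X_k$ contributes $S_{jk}$. For the right side, $(c_{X,Y}c_{Y,X})^N=\id$ because each $\theta_k/(\theta_i\theta_j)$ is an $N$th root of unity. So for every $j$,
\[
\sum_kS_{jk}t_k=\theta_i^{N-1}d_id_j=S_{j0}\,\theta_i^{-1}d_i .
\]
Since $S$ is invertible, it follows that
\begin{equation}\label{first}
d_i=\theta_it_0 .
\end{equation}

By naturality, $\theta_{X^{\ot N}}$ acts on $\Hom(\one,X^{\ot N})$ as $\theta_0=1$. By \eqref{full}, so does $\rho_N^N$. Hence $t_0$ is a sum of $N$th roots of unity, and $d_i\in\Z[\zeta_N]$. This holds for all $i$, so \eqref{twisteq} puts every entry of $S$ in $\Z[\zeta_N]$.

Finally, $\FPdim$ is one of the $\psi_j$, so its values are algebraic integers in $\Q(\zeta_N)\cap\R$. For $N\in\{2,3,4,6\}$ this field is $\Q$.
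\end{proof}

\begin{remark}
Equation \eqref{first} is the braid form of the identity $\nu_N(X_i)=d_i$ of \cite{NS2}. Barter, Jones and Tucker \cite{BJT} use the relation between cyclic braids and rotations in the opposite direction, computing eigenvalues of braids from indicators. For two strands, an encircling loop is used to compute traces of the braiding in \cite{GR}.
\end{remark}

\section{Duality and Egyptian Fractions}\label{mnsd}

Following \cite{BR}, we call $\CC$ \emph{maximally non-self-dual} if $j=j^*$ only for $j=0$.

\begin{theorem}\label{dual}
If $\CC$ is maximally non-self-dual, then for all $i$
\[
\FPdim(X_i)=d_i=\sum_jN_{ij}^{j^*}.
\]
In particular $\CC$ is integral.
\end{theorem}

\begin{proof}
Since $S$ commutes with $C$, equation \eqref{diag} gives
\[
\sum_jN_{ij}^{j^*}=\Tr(N_iC)=\Tr(S^{-1}N_iS\,C)=\sum_{j=j^*}\psi_j(X_i)=\psi_0(X_i)=d_i .
\]
As $d_i\neq0$, each $d_i$ is a positive integer. Hence $\psi_0=\FPdim$.
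\end{proof}

This is the analogue of a familiar consequence of column orthogonality: in a group of odd order, the squares of the irreducible characters add up to the regular character.

We turn to categories of low rank. Dividing the $(j,j^*)$ entry of \eqref{square} by $d_j^2$, and using $S_{ij^*}=S_{i^*j}$, we get
\begin{equation}\label{codegree}
\frac{D}{d_j^2}=\sum_i\psi_j(X_i)\psi_j(X_i^*)=\sum_i|\psi_j(X_i)|^2 .
\end{equation}
So $D/d_j^2$ is an algebraic integer, as was first shown in \cite[Lemma~1.2]{EG}.

\begin{theorem}\label{rank}
A maximally non-self-dual modular category of rank $n\leq15$ is pointed.
\end{theorem}

\begin{proof}
By Theorem~\ref{dual} and \eqref{codegree}, the $d_i=\FPdim(X_i)$ are positive integers whose squares divide $D$. The non-trivial simple objects come in dual pairs, so $D$ is odd. Thus every $d_i$ is odd, $d_i^2\equiv1\pmod 8$, and $D\equiv n\pmod8$.

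Suppose that the largest dimension $d=d_j$ exceeds $1$, and put $q:=D/d^2$. Then $0<q<n\leq 15$ and $q\equiv n\pmod 8$, so
\[
q=n-8\in\{1,3,5,7\}.
\]
Since $q$ is square-free and $d_i^2$ divides $qd^2$, each $y_i:=d/d_i$ is an odd positive integer. Let $m$ be the number of $i$ with $y_i=1$. We have $q=\sum_i1/y_i^2$ and $y_0=d>1$, so $m\leq q-1$. Therefore
\[
q=\sum_i\frac1{y_i^2}\leq m+\frac{n-m}{9}=\frac{8m+n}{9}\leq\frac{8(q-1)+(q+8)}{9}=q .
\]
Equality holds throughout. So $m=q-1$, and the other $n-m=9$ numbers $y_i$ all equal $3$. One of these is $y_0=d$, so the corresponding nine objects have dimension $1$. Each of them satisfies $X_i\ot X_i^*\cong\one$ and contributes $1$ to \eqref{codegree}. This gives $q\geq9$, a contradiction.
\end{proof}

\begin{remark}
The reduction to Egyptian fractions with square denominators is taken from \cite{ABPP}. The congruence between $D$ and $n$ goes back to Burnside for groups of odd order, and congruences of this kind are used in \cite{CP}. The last step follows the treatment of rank $5$ in \cite{HR}.
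\end{remark}

\section{Conclusions}\label{conclusions}

The proof of (b) uses only the $S$-matrix and the fusion rules, whereas the proof of (a) makes one computation with morphisms. Some input beyond the usual relations between $S$ and $T$ is necessary there. Indeed, the matrices
\[
S=\begin{pmatrix}1&1&\sqrt2\\ 1&1&-\sqrt2\\ \sqrt2&-\sqrt2&0\end{pmatrix},
\qquad T=\mathrm{diag}(1,-1,1)
\]
satisfy \eqref{square}, \eqref{twisteq} and \eqref{diag} for the Ising fusion rules, as well as $(ST)^3=\bigl(\sum_i\theta_id_i^2\bigr)S^2$. Yet $T^2=I$ and one dimension is $\sqrt2$. Lemma~\ref{braid} supplies the missing input.

The rank of a maximally non-self-dual category is odd, and Theorem~\ref{rank} fails at the next possible value. Galindo, Plavnik and Rowell \cite{GPR} construct non-pointed integral modular categories of rank $17$ and dimension $225$, whose modular data were found in \cite{ABPP}. These are maximally non-self-dual because their dimension is odd \cite[Corollary~8.2]{NS2}. For higher ranks see \cite{CP,ABPP}.

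We have not revisited the finer structure of the categories in (a), which is described in \cite[Theorem~3.2]{BR} using the theory of nilpotent and solvable fusion categories. It would be interesting to know how much of that description can be read off directly from traces of braids.

\begin{thebibliography}{EGNO}

\bibitem[ABPP]{ABPP} M.~A. Alekseyev, W.~Bruns, S.~Palcoux and F.~V. Petrov, \emph{Classification of integral modular data up to rank 13}, arXiv:2302.01613.

\bibitem[BK]{BK} B.~Bakalov and A.~Kirillov, Jr., \emph{Lectures on tensor categories and modular functors}, Univ. Lecture Ser. 21, Amer. Math. Soc., 2001.

\bibitem[BJT]{BJT} D.~Barter, C.~Jones and H.~Tucker, \emph{Eigenvalues of rotations and braids in spherical fusion categories}, arXiv:1611.00071.

\bibitem[BR]{BR} P.~Bruillard and E.~C. Rowell, \emph{Modular categories, integrality and Egyptian fractions}, Proc. Amer. Math. Soc. 140 (2012); arXiv:1012.0814.

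\bibitem[CG]{CG} A.~Coste and T.~Gannon, \emph{Remarks on Galois symmetry in rational conformal field theories}, Phys. Lett. B 323 (1994), 316--321.

\bibitem[CP]{CP} A.~Czenky and J.~Plavnik, \emph{On odd-dimensional modular tensor categories}, arXiv:2007.01477.

\bibitem[EG]{EG} P.~Etingof and S.~Gelaki, \emph{Some properties of finite-dimensional semisimple Hopf algebras}, Math. Res. Lett. 5 (1998), 191--197.

\bibitem[EGNO]{EGNO} P.~Etingof, S.~Gelaki, D.~Nikshych and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[GPR]{GPR} C.~Galindo, J.~Plavnik and E.~C. Rowell, \emph{Integral non-group-theoretical modular categories of dimension $p^2q^2$}, arXiv:2404.03826.

\bibitem[GR]{GR} L.~Giorgetti and K.-H. Rehren, \emph{Bantay's trace in unitary modular tensor categories}, arXiv:1606.04378.

\bibitem[HR]{HR} S.-M. Hong and E.~C. Rowell, \emph{On the classification of the Grothendieck rings of non-self-dual modular categories}, J. Algebra 324 (2010); arXiv:0907.1051.

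\bibitem[KSZ]{KSZ} Y.~Kashina, Y.~Sommerh\"auser and Y.~Zhu, \emph{On higher Frobenius--Schur indicators}, Mem. Amer. Math. Soc. 181 (2006).

\bibitem[NS1]{NS1} S.-H. Ng and P.~Schauenburg, \emph{Higher Frobenius--Schur indicators for pivotal categories}, Contemp. Math. 441 (2007); arXiv:math/0503167.

\bibitem[NS2]{NS2} S.-H. Ng and P.~Schauenburg, \emph{Frobenius--Schur indicators and exponents of spherical categories}, Adv. Math. 211 (2007); arXiv:math/0601012.

\bibitem[NS3]{NS3} S.-H. Ng and P.~Schauenburg, \emph{Congruence subgroups and generalized Frobenius--Schur indicators}, Comm. Math. Phys. 300 (2010); arXiv:0806.2493.

\bibitem[Sch]{Sch} A.~Schopieray, \emph{Fixed-point-free fusion automorphisms}, arXiv:2306.01666.

\end{thebibliography}

\end{document}
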